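\documentclass{article}
\usepackage{amsmath,amssymb}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\neu}[1]{\refstepcounter{para}\label{#1}\medskip{\bf(\thepara)}\qquad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\innt}{\operatorname{int}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Irrationality of cotangent cohomology series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the Poincar\'e series of the Andr\'e-Quillen cohomology of an isolated singularity is rational. For rational singularities of dimension at most three, for singularities of codimension at most three, and for Koszul cones, we show that this happens only for complete intersections. For isolated toric singularities of every dimension, we obtain the same answer for the multigraded series.
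\end{abstract}

\section{Introduction}

\neu{int1}
Let $k$ be an algebraically closed field of characteristic zero, and let $A$ be the local ring of an isolated singularity over $k$. For $n\geq1$, its Andr\'e-Quillen cohomology groups $T^n_A$ are finite-dimensional. Altmann and Sletsj\o e \cite[(1.2)]{AS} asked whether the {\em cotangent series}
\[
T(s):=\sum_{n\geq1}\dim_kT^n_A\cdot s^n
\]
is always a rational function. (We omit $T^0_A$, which is infinite-dimensional unless $\dim A=0$.) Their question was prompted by an unpublished computation of Palamodov for a line with an embedded point.

\neu{int2}
For a complete intersection, $T(s)$ is a polynomial. Altmann and Stevens \cite{ASt} computed $T(s)$ for fat points of minimal multiplicity and for many rational surface singularities. One can read off from their formulas that $T(s)$ need not be rational. The problem that remains is to decide {\em which} singularities have a rational series.

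The present paper gives two results in this direction. Both say that the complete intersections are the only ones.
\begin{itemize}
\item Theorem (\ref{main}) concerns $T(s)$ itself. It covers all isolated singularities that are rational of dimension $\leq3$, have codimension $\leq3$, are Gorenstein of codimension $4$, or are Koszul cones. It also covers all fat points with $\m^3=0$. In each case it determines the exponential growth rate of $T^n_A$ as well.
\item Theorem (\ref{toric}) concerns the multigraded series of an arbitrary isolated toric singularity. This series is rational only for $xy=z^n$ and $xy=zw$.
\end{itemize}
No cohomology group has to be computed. The Andr\'e-Quillen series with coefficients in $k$ is essentially a logarithm. We show that $T(s)$ is too large to be regular at the singular point of this logarithm, and too small to have a pole there.

We expect the same answer for every isolated singularity, but we do not prove this. In particular, for general toric singularities of dimension $\geq4$ we treat only the multigraded series.

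Several tools come from earlier work. Avramov and Herzog \cite{AH} used Euler characteristics to prove non-vanishing of cotangent homology for graded algebras. The two lemmas of \S\ref{classes} extend arguments of Levin \cite{Le} and Avramov \cite{Av1}, and of L\"ofwall \cite{Lo}, to complexes with unbounded homology. Proposition (\ref{class}) is an analogue, for isolated toric singularities, of a conjecture on cyclotomic numerical semigroups \cite{CGM}.

\neu{int3}
In \S\ref{dev} we fix notation and bound $T^n_A$ from above. In \S\ref{log} we derive a criterion for irrationality, which is verified for three classes of rings in \S\ref{classes}. The toric case is the subject of \S\ref{tor}. The geometric consequences are collected in \S\ref{app}.

\section{Deviations and cotangent cohomology}\label{dev}

\neu{not}
By a {\em singularity} we mean the local ring $(A,\m)$ of a $k$-scheme of finite type at a closed point. It is {\em isolated} if $A_{\mathfrak p}$ is regular for all $\mathfrak p\neq\m$. We represent the cotangent complex $L_A$ by a minimal complex of free modules. Its ranks $e_n=\dim T_n(A,k)$ are, up to a shift, the deviations of $A$. Put
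\[
E(s):=\sum_{n\geq0}e_ns^{n+1},\qquad P(s):=\sum_{n\geq0}\dim\Tor^A_n(k,k)\,s^n.
\]
A superscript will indicate the ring if necessary. We use the following facts; see \cite{Qu} and \cite[\S\S7, 8.2]{Av2}.
\begin{itemize}
\item[(i)] $P(s)=\prod_{n\geq0}\big(1-(-s)^{n+1}\big)^{(-1)^ne_n}$.
\item[(ii)] If $A$ is a complete intersection, then $e_n=0$ for $n\geq2$. Otherwise, the radius of convergence $\rho$ of $P$ satisfies $0<\rho<1$.
\end{itemize}
Assume that $A$ is not a complete intersection. By (i), $E\leq P$ coefficientwise. When the logarithm of the product in (i) is expanded, the first order terms add up to $E(s)$. The others are bounded in total by $E(|s|^2)/(1-|s|)$. Hence
\begin{equation}\label{logP}
\log P-E\quad\text{is holomorphic for }|s|<\sqrt\rho .
\end{equation}
In particular, $E$ has radius of convergence $\rho$, too.

\neu{upper}
{\bf Lemma:} {\em Let $A$ be an isolated singularity of dimension $d$. If $K$ is the Koszul complex of a system of parameters lying in a sufficiently high power of $\m$, then the natural map
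\[
T^n_A\longrightarrow H^n\big(\Hom_A(L_A,K)\big)
\]
is injective for all $n>d$. In particular, there is a constant $c$ with $\dim T^n_A\leq c\,(e_n+\dots+e_{n+d})$ for $n>d$.}

{\bf Proof:} First we find a single power $\m^a$ that kills all $T^n_A$ with $n>d$. The module $T^n_A$ is a direct summand of the Hochschild cohomology $\Ext^{n+1}_{A\otimes A}(A,A)$, see \cite[\S4.5]{Ld}. Choose a resolution of $A$ by finite free modules over the noetherian ring $A\otimes_kA$, and let $Z$ and $Z'$ be its $d$-th and $(d+1)$-st syzygies.

At a smooth point, the diagonal is cut out by a regular sequence of length $\leq d$. Hence $Z$ is locally free outside the closed point of the diagonal, and $\Ext^1(Z,Z')$ is killed by a power of the corresponding maximal ideal. Multiplication on $Z$ by an element of this power factors through a free module. So this power kills all $\Ext^{i}(Z,A)$ with $i\geq1$, and we have found $\m^a$.

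For a complex $C$ and $y\in A$ there are exact sequences
\[
0\to H^n(C)/yH^n(C)\to H^n\big(C\otimes K(y)\big)\to H^{n+1}(C).
\]
Suppose that $y\in\m^a$ and that $\m^a$ kills $H^{>d}(C)$. Then $H^{>d}(C)$ embeds into $H^{>d}(C\otimes K(y))$, and the latter is killed by $\m^{2a}$. Starting with $C=\Hom(L_A,A)$ and repeating this $d$ times proves the first claim.

Finally, $K$ has homology of finite length, and $H^n(\Hom(L_A,K))$ has dimension at most $\sum_{j=0}^de_{n+j}\dim H_j(K)$. \qed

\neu{graded}
Let $B$ be a finitely generated, positively graded algebra with $B_0=k$ and Hilbert series $H(x)$. Then $L_B$ is graded. Harrison's complex exhibits $T_n(B,k)$ as a subquotient of $B_+^{\otimes(n+1)}$, so it lives in degrees $w\geq n+1$. We define
\[
\chi_w:=\sum_n(-1)^n\dim T_n(B,k)_w,\qquad\chi(x):=\sum_{w\geq1}\chi_wx^w .
\]
Taking the Euler characteristic of a free differential graded algebra resolution of $B$ gives
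\begin{equation}\label{prod}
H(x)=\prod_w(1-x^w)^{-\chi_w}.
\end{equation}

{\bf Lemma:} {\em If $\chi$ extends meromorphically to the disc $|x|<r$ with $r\leq1$, then $H$ has no zero in this disc.}

{\bf Proof:} Suppose that the smallest modulus $r_0$ of a zero is less than $r$. M\"obius inversion turns (\ref{prod}) into
\[
\chi(x)=\sum_{j\geq1}\frac{\mu(j)}j\log H(x^j).
\]
The terms with $j\geq2$ add up to a function $g$ that is holomorphic for $|x|<\sqrt{r_0}$. Thus $H'/H=(\chi-g)'$ on a disc of radius $>r_0$. The right hand side has no residues, whereas the left hand side has a non-zero residue at each zero of $H$. \qed

\neu{euler}
Keep $B$ as in (\ref{graded}). Let $K$ be the Koszul complex of homogeneous elements of degrees $a_i>0$ which generate an ideal of finite colength, and let $D$ be its graded $k$-dual. Then $H(D)$ is finite-dimensional. Its Euler characteristic is the non-zero Laurent polynomial $\chi_D(x)=H(1/x)\prod_i(1-x^{-a_i})$. The spectral sequence $(L_B)_p\otimes_B H_q(D)\Rightarrow H_{p+q}(L_B\otimes_BD)$ shows two things.
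\begin{itemize}
\item[(i)] There is a constant $c$ such that $H_n(L_B\otimes D)$ lives in degrees $w\geq n-c$.
\item[(ii)] $\sum_{n,w}(-1)^n\dim H_n(L_B\otimes D)_w\,x^w=\chi(x)\,\chi_D(x)$.
\end{itemize}

\section{Logarithmic singularities}\label{log}

\neu{small}
Throughout this section, $A$ is an isolated singularity that is not a complete intersection. Moreover, $B=A/(f_1,\dots,f_l)$ is its quotient by a regular sequence, which may be empty. We do not require $B$ to be isolated.

Since $L_{B/A}=B^l[1]$, the Zariski-Jacobi sequence shows that $A$ and $B$ have the same $e_n$ for $n\geq2$. So they have the same radius $\rho$. From now on, $P$ and $E$ refer to $B$.

{\bf Definition:} {\em A Laurent series in $s$ is called small if it converges for $0<|s|<r$ with some $r>\rho$. It is called tame if it is a quotient of two small series.}

Thus a tame series defines a meromorphic function on a disc of radius $>\rho$.

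All complexes $C$ of $B$-modules considered below have homology of finite length in each degree, and zero in sufficiently negative degrees. We write
\[
h_C(s):=\sum_n\dim H_n(C)\,s^n,\qquad P_C(s):=\sum_n\dim\Tor_n^B(C,k)\,s^n .
\]

\neu{transfer}
Let $K$ be the Koszul complex of $B$ on generators of its maximal ideal, and let $D$ be the Matlis dual of $K$. Its total homology is finite-dimensional and non-zero. Hence $P_D\neq0$.

{\bf Lemma:} {\em If the cotangent series $T$ of $A$ is small, then so is $h_{L_B\otimes D}$.}

{\bf Proof:} The space $H_n(L_B\otimes D)$ is dual to $H^n(\Hom_B(L_B,K))$. For $n\geq2$, the latter equals $H^n(\Hom_A(L_A,K))$, again by Zariski-Jacobi. Over $A$, the complex $K$ is quasiisomorphic to a Koszul complex, say on $q$ elements. Hence the dimension in question is at most $\sum_j\binom qj\dim T_A^{n+j}$. \qed

\neu{crit}
{\bf Proposition:} {\em Assume that $B$ satisfies one of the following conditions.
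\begin{itemize}
\item[\rm(I)] The series $P_C$ is tame whenever $h_C$ is small.
\item[\rm(II)] $B$ is the local ring at the vertex of a standard graded algebra with $H(-\rho)=0$. Moreover, $P(s)=O((\rho-s)^{-\nu})$ for some $\nu$ as $s\uparrow\rho$.
\end{itemize}
Then $T$ has radius of convergence $\rho$, and $T(s)=O\big(\log\frac1{\rho-s}\big)$ as $s\uparrow\rho$. In particular, $T$ has no meromorphic continuation to a neighborhood of $\rho$.}

{\bf Proof:} By Pringsheim's theorem, a power series with non-negative coefficients is singular at its radius of convergence. In case (I), the series $P=P_k$ is tame, so it has a pole at $\rho$. Thus $P(s)=O((\rho-s)^{-\nu})$ holds in both cases.

By (\ref{logP}), we obtain $E(s)=O(\log\frac1{\rho-s})$. By Lemma (\ref{upper}), $T$ converges for $|s|<\rho$ and obeys the same estimate. It remains to show that $T$ is not small, for then $\rho$ is a singular point of $T$ that cannot be a pole. Suppose the contrary. Then $h:=h_{L_B\otimes D}$ is small by Lemma (\ref{transfer}).

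{\em Case (I):} Both $P_D$ and $P_{L_B\otimes D}=s^{-1}E\cdot P_D$ are tame. Since $P_D\neq0$, the series $E$ is tame, and by (\ref{logP}) so is $\log P$. Its derivative $P'/P$ therefore has no residue at $\rho$. But $P$ has a pole there, a contradiction.

{\em Case (II):} We may compute $h$ with the graded complexes of (\ref{euler}). By (\ref{euler})(i), we have
\[
\sum_{n,w}\dim H_n(L_B\otimes D)_w\,|x|^w\leq|x|^{-c}\,h(|x|)\qquad\text{for }0<|x|<1 .
\]
Hence $\chi\cdot\chi_D$ is small by (\ref{euler})(ii), and $\chi$ is tame. Now Lemma (\ref{graded}) contradicts $H(-\rho)=0$. \qed

\section{Three classes of rings}\label{classes}

\neu{golod}
We keep the notation of \S\ref{log}. Let $S$ be a noetherian local $k$-algebra with a surjection onto the completion $\hat B$. Put $V(s):=\sum_{n\geq1}\dim\Tor^S_n(\hat B,k)\,s^n$. The surjection is called a {\em Golod homomorphism} if $P=P^S/(1-sV)$, cf.\ \cite{Le}, \cite{Av1}.

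{\bf Lemma:} {\em If $S\to\hat B$ is a Golod homomorphism and $P^S$ is small, then $B$ satisfies {\rm(I)}.}

{\bf Proof:} Completion changes neither $h_C$ nor $P_C$, so we write $B$ for $\hat B$. Inequalities between series are meant coefficientwise.

Let $X$ be Tate's algebra resolution of $k$ over $S$. Put $F:=X\otimes_SB$, and $\bar C:=X\otimes_SC$ for a complex $C$ of $B$-modules. Then $F$ is a commutative differential graded algebra with $h_F=1+V$. The complex $\bar C=F\otimes_BC$ is a differential graded $F$-module with $k\otimes^L_F\bar C=k\otimes_B^LC$. Filtering $C$ by its truncations, and its homology modules by composition series, gives
\begin{equation}\label{bar}
h_{\bar C}\leq h_C\cdot P^S .
\end{equation}
For the Koszul complex $K$ of (\ref{transfer}), the series $h_{\bar K}$ is $1+V$ times a power of $1+s$. Hence $V$ is small.

{\em Step 1: The augmentation ideal $I\subset F$ is quasiisomorphic, as an $F$-module, to a direct sum of shifts of $k$.}\\
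Let $P^F$ be the series of $\Tor^F(k,k)$, and let $Q_n$ be that of $\Tor^F(\tau_{\geq n}I,k)$. Write $V=\sum v_ns^n$. The truncation triangles give
\[
P^F=1+sQ_1,\qquad Q_n\leq Q_{n+1}+v_ns^nP^F .
\]
Hence $P^F\leq1/(1-sV)$. On the other hand, filtering $\bar k=X\otimes_Sk$ by its truncations shows $P\leq P^SP^F$. By the Golod property, all these inequalities are equalities.

This means that all maps $\Tor^F(\tau_{\geq n+1}I,k)\to\Tor^F(\tau_{\geq n}I,k)$ are injective. Since $H_n(I)=\Tor_n^F(\tau_{\geq n}I,k)$, the map $I\to I\otimes^L_Fk$ is injective on homology. Its target is a complex of vector spaces, on which $F$ acts through $k$. Projecting it onto the image of $H(I)$ yields the desired quasiisomorphism.

{\em Step 2:} By Step 1, the terms of the triangle
\[
I\otimes^L_F\bar C\longrightarrow\bar C\longrightarrow k\otimes_F^L\bar C
\]
have homology series $VP_C$, $h_{\bar C}$, and $P_C$. Let $\alpha$ and $\beta$ be the series of the ranks of the two arrows on homology. The long exact sequence says that $\alpha+\beta=h_{\bar C}$ and $P_C-\beta=s(VP_C-\alpha)$. Thus
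\[
(1-sV)\,P_C=\beta-s\alpha .
\]
If $h_C$ is small, then so are $\alpha$ and $\beta$, by (\ref{bar}). \qed

\neu{cube}
The next class contains Anick's ring \cite{An}, for which $P$ itself is irrational. Here we need both halves of our criterion.

{\bf Lemma:} {\em If $\m_B^3=0$, then $B$ satisfies {\rm(I)} or {\rm(II)}.}

{\bf Proof:} The choice of a complement $B_1$ of $B_2:=\m_B^2$ in $\m_B$ makes $B=k\oplus B_1\oplus B_2$ standard graded. Let $B^!$ be the quotient of the tensor algebra of $B_1^*$ by the ideal generated by $B_2^*\subseteq B_1^*\otimes B_1^*$. Denote its Hilbert series by $U(s)=\sum u_ns^n$. The sequence
\begin{equation}\label{pres}
B_2^*\otimes B^!\to B_1^*\otimes B^!\to B^!\to k\to0
\end{equation}
is exact. If $sW(s)$ denotes the Hilbert series of the kernel of its first map, then
\begin{equation}\label{UW}
U(s)H(-s)=1+sW(s),
\end{equation}
where $W$ has non-negative coefficients and $W(0)=0$.

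Let $B\otimes_k Y$ be the minimal free resolution of a complex $C$. Its differential is a sum $\partial_1+\partial_2$, where $\partial_i$ maps $Y$ into $B_i\otimes Y$. We have $\partial_1^2=0$. Denote by $Z^0,Z^1,Z^2$ the homology of
\begin{equation}\label{lin}
Y\stackrel{\partial_1}\longrightarrow B_1\otimes Y\stackrel{\partial_1}\longrightarrow B_2\otimes Y
\end{equation}
at the three places. Let $z_0,z_1,z_2$ be the corresponding series, with respect to the homological degree in $Y$. Then
\begin{equation}\label{eul}
P_C(s)H(-s)=z_0-sz_1+s^2z_2 .
\end{equation}
The only further differential in the $\m_B$-adic spectral sequence is the map $Z^0_n\to Z^2_{n-1}$ induced by $\partial_2$. If $b_n$ is its rank and $b=\sum b_ns^n$, then
\begin{equation}\label{hC}
h_C=(z_0-b)+z_1+(z_2-b/s),
\end{equation}
and all three summands have non-negative coefficients.

The dual of $\partial_1$ makes the graded dual $Y^*$ a $B^!$-module. The dual of (\ref{lin}) arises by tensoring the first three terms of (\ref{pres}) with $Y^*$. So $z_0$ counts the minimal generators of $Y^*$, and $sz_1$ counts its minimal relations. This yields the coefficientwise inequalities
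\begin{equation}\label{gen}
0\leq z_0U-P_C\leq sz_1U .
\end{equation}
For $C=k$, equation (\ref{hC}) gives $z_0=1+b$, $z_1=0$, and $z_2=b/s$. Hence $P=z_0U$ and $P\,H(-s)=(1+s)z_0-s$. With (\ref{UW}) we recover L\"ofwall's formula
\begin{equation}\label{lof}
P\cdot(1-W)=U .
\end{equation}

{\em Case 1: $U$ is small.} Let $h_C$ be small, and calculate modulo small series. By (\ref{hC}), we have $z_1\equiv0$ and $sz_2\equiv z_0$. So (\ref{eul}) and (\ref{gen}) become
\[
P_C\,H(-s)\equiv(1+s)z_0,\qquad P_C\equiv z_0U.
\]
Multiplying the first congruence by $U$ gives $s(1-W)P_C\equiv0$. Since $1-W$ is small and non-zero, $P_C$ is tame. This is (I).

{\em Case 2: $U$ is not small.} Since $U\leq P$, its radius of convergence is $\rho$. The algebra $B^!$ is generated in degree one, so $u_{i+j}\leq u_iu_j$. By Fekete's lemma, $u_n\geq\rho^{-n}$. Hence $U(s)\to\infty$ as $s\uparrow\rho$.

For $0<s<\rho$, equation (\ref{lof}) shows $W(s)<1$. Thus $1\leq U(s)H(-s)\leq2$ by (\ref{UW}). This forces $H(-\rho)=0$. It also gives $U(s)=O((\rho-s)^{-2})$, because $H$ is a polynomial of degree $\leq2$.

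If $W=0$, then $P=U$. Otherwise, let $w_js^j$ be a non-zero term of $W$. Since $W(\rho)\leq1$, we have $1-W(s)\geq w_j(\rho^j-s^j)$. In both situations, (\ref{lof}) gives $P(s)=O((\rho-s)^{-3})$. This is (II). \qed

\neu{main}
{\bf Theorem:} {\em Let $A$ be an isolated singularity. Assume that its quotient $B$ by some regular sequence, possibly empty, has one of the following properties.
\begin{itemize}
\item[\rm(a)] There is a Golod homomorphism from a local complete intersection $k$-algebra onto $\hat B$.
\item[\rm(b)] $\m_B^3=0$.
\item[\rm(c)] $B$ is the local ring at the vertex of a Koszul algebra.
\end{itemize}
Then $T(s)$ is rational if and only if $A$ is a complete intersection. If $A$ is not a complete intersection, then
\[
\limsup_{n\to\infty}\,(\dim T^n_A)^{1/n}=1/\rho>1
\qquad\text{and}\qquad
\sum_{n=1}^{p}\dim T^n_A\cdot\rho^n=O(\log p).
\]}

{\bf Proof:} For a complete intersection, $T^n_A=0$ for $n\geq2$. Otherwise we apply Proposition (\ref{crit}).

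In case (a), the series $P^S$ converges for $|s|<1$, so it is small, and Lemma (\ref{golod}) applies. Case (b) is Lemma (\ref{cube}). In case (c), the field $k$ has a linear resolution, so $P(s)=1/H(-s)$. This rational function has a pole at $\rho$, which gives (II).

For the last estimate, evaluate $T$ at $s=\rho\,(1-1/p)$. \qed

\section{Isolated toric singularities}\label{tor}

\neu{toric}
We use the notation of \cite{AS}. Let $M,N$ be dual lattices of rank $d$, and let $\sigma\subset N_{\mathbb R}$ be a pointed, rational, polyhedral cone of dimension $d$. Put $\Lambda:=\sigma^\vee\cap M$ and $A:=k[\Lambda]$. We assume that $Y_\sigma=\operatorname{Spec}A$ is smooth outside its fixed point.

The modules $T^n_A$ are $M$-graded, and the {\em multigraded cotangent series} is
\[
\widetilde T(s,x):=\sum_{n\geq1}\sum_{R\in M}\dim T^n_A(-R)\,x^Rs^n\in\C[M][[s]].
\]
It is called rational if $q\cdot\widetilde T\in\C[M][s]$ for some non-zero $q\in\C[M][s]$.

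{\bf Theorem:} {\em $\widetilde T$ is rational if and only if $Y_\sigma$ is smooth, a surface $xy=z^n$, or the threefold $xy=zw$.}

These varieties are hypersurfaces, so their series are polynomials. The converse follows from (\ref{cyc}) and (\ref{class}) below.

\neu{cyc}
The series $H(x):=\sum_{m\in\Lambda}x^m$ has a unique expansion
\[
H(x)=\prod_{m\in\Lambda\setminus0}(1-x^m)^{-\chi_m}\qquad(\chi_m\in\Z).
\]
As in (\ref{prod}), $\chi_m$ is the Euler characteristic of $T_\bullet(A,k)$ in degree $m$.

{\bf Definition:} {\em $\Lambda$ is called cyclotomic if almost all $\chi_m$ vanish.}

{\bf Lemma:} {\em If $\widetilde T$ is rational, then $\Lambda$ is cyclotomic.}

{\bf Proof:} Each $\xi\in N\cap\innt\sigma$ defines a positive grading of $A$. We indicate the substitution $x^m\mapsto x^{\langle\xi,m\rangle}$ by an index $\xi$.

{\em Step 1: If $q_\xi\neq0$, then $H_\xi$ has no zero in the open unit disc.}\\
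Choose the parameters in Lemma (\ref{upper}) homogeneous, of degrees $a_i$, and let $D$ be the graded dual of their Koszul complex. For $n>d$, the dual of $T^n_A(-w)$ is then a quotient of $H_n(L_A\otimes D)_w$. By (\ref{euler})(i), it vanishes for $w<n-c$. Hence $\widetilde T_\xi\in\C[s]((x))$, and we may substitute $s=-1$.

If $1+s$ divides $q_\xi$, then it also divides the polynomial $q_\xi\widetilde T_\xi$, and it can be cancelled. Therefore $\widetilde T_\xi(-1,x)$ is a rational function.

Now we take Euler characteristics in the long exact sequences leading from $\Hom(L_A,A)$ to $\Hom(L_A,K)$. By (\ref{euler})(ii), we obtain
\[
\chi_\xi(x)\,\chi_D(x)=\prod_i(1-x^{-a_i})\cdot\Big(\widetilde T_\xi(-1,x)+\sum_w\dim T_A^0(-w)\,x^w\Big).
\]
The module $T^0_A$ is finite over the polynomial ring generated by the parameters, so it contributes a Laurent polynomial. Thus $\chi_\xi$ is rational, and Lemma (\ref{graded}) applies with $r=1$.

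{\em Step 2:} Let $g:=H\cdot\prod_r(1-x^r)$, where $r$ runs through the primitive generators of the edges of $\sigma^\vee$. This is an element of $\Z[\Lambda]$ with constant term $1$.

Choose a sequence of elements $\xi\in N\cap\innt\sigma$ such that each non-zero $m\in M$ is orthogonal to only finitely many of its terms. For almost all of them, $q_\xi\neq0$. By Step 1 and Jensen's formula, the logarithmic Mahler measure of $g_\xi$ is then zero.

By Lawton's theorem \cite{La}, these measures converge to that of $g$. By Boyd's theorem \cite{Bo}, an integral Laurent polynomial of logarithmic Mahler measure zero is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at monomials. Hence
\[
H=\pm x^u\prod_m(1-x^m)^{f_m}
\]
with finitely many $m\in M\setminus0$ and $f_m\in\Z$. Replacing some $m$ by $-m$, we may assume that one of our $\xi$ is positive on all of them. Comparing terms in the order given by $\xi$ shows $\pm x^u=1$ and $f_m=-\chi_m$. \qed

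\neu{diag}
Let $\Lambda$ be cyclotomic. We record two consequences.
\begin{itemize}
\item[(i)] Each face of $\Lambda$ is cyclotomic. Indeed, put $x^m=0$ for all $m$ outside the face.
\item[(ii)] The algebra of each face of $\Lambda$ is Gorenstein. By (i), it suffices to consider $\Lambda$ itself. The finite product gives $H(1/x)=\pm x^uH(x)$, and Stanley's reciprocity \cite{St} says that $H(1/x)=(-1)^d\sum_{m\in\innt\Lambda}x^m$. So $\innt\Lambda=u+\Lambda$.
\end{itemize}
Let $\Delta$ be a compact cross section of $\sigma^\vee$. It is a simple polytope of dimension $d-1$. We identify its rational points with the primitive elements of $\Lambda$. A {\em diagonal} is a segment between two vertices that is not an edge.

{\bf Lemma:} {\em Every diagonal of $\Delta$ has a point $b$ in its relative interior with the following property: each vertex of $\Delta$ is an end point of a diagonal passing through $b$.}

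{\bf Proof:} For a primitive $b\in\Lambda$, put $c_b:=\sum_{j\geq1}\chi_{jb}$. This is the order of the pole of $H$ along the prime divisor $x^b=1$. Since $g$ is a Laurent polynomial, $c_b\leq0$ unless $b$ is a vertex. For a vertex $r$, restriction to the face $\mathbb Nr$ shows $\chi_r=1$ and $\chi_{jr}=0$ for $j\geq2$. In particular, $c_r=1$.

Fix a vertex $r$, and denote images in $M/\Z r$ by a bar. The set $\Lambda\setminus(r+\Lambda)$ has the generating series $(1-x^r)H$, and it maps bijectively onto $\bar\Lambda$. Since $Y_\sigma$ is smooth along its one-dimensional orbits, $\bar\Lambda$ is a free monoid, say with basis $u_1,\dots,u_{d-1}$. Hence
\[
\prod_{m\notin\Z r}(1-x^{\bar m})^{-\chi_m}=\prod_{i=1}^{d-1}(1-x^{u_i})^{-1}.
\]
By uniqueness of such products, $\sum_{\bar m=u}\chi_m=0$ for each non-zero $u$ different from the $u_i$.

The rays of $\bar\Lambda$ correspond to the rational half-lines from $r$ into $\Delta$, and the $u_i$ correspond to the edges. Summing over all $u$ on one ray, we obtain
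\begin{equation}\label{balance}
\sum_{b\in\ell\setminus\{r\}}c_b=0\qquad\text{for each such half-line $\ell$ not containing an edge.}
\end{equation}
Let $[r,r']$ be a diagonal. Since $c_{r'}=1$, equation (\ref{balance}) provides a point $b$ between $r$ and $r'$ with $c_b<0$. It lies on no edge, because every face containing $b$ contains $r$ and $r'$. So (\ref{balance}) applies to the half-line from an arbitrary vertex through $b$. This half-line must contain a further point of positive weight, and such a point is a vertex. \qed

\neu{class}
{\bf Proposition:} {\em If $\Lambda$ is cyclotomic, then $Y_\sigma$ is smooth, a surface $xy=z^n$, or the threefold $xy=zw$.}

{\bf Proof:} The case $d\leq1$ is trivial. For $d=2$, use (\ref{diag})(ii): the Gorenstein toric surfaces with a fixed point are those given by $xy=z^n$.

Let $d\geq4$. The smallest face containing the point $b$ of Lemma (\ref{diag}) contains all vertices. So no proper face of $\Delta$ contains a diagonal, and all two-dimensional faces are triangles. Since $\Delta$ is simple, a vertex and its $d-1$ neighbors are then pairwise adjacent and have no further neighbors. Hence $\Delta$ is a simplex.

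Let $d=3$. If $\Delta$ is not a triangle, apply the lemma to a diagonal that cuts off a single vertex $r$. Every vertex on the other side of this diagonal must lie on the line through $r$ and $b$. So $\Delta$ is a quadrilateral. Thus two cases remain.

{\em Case 1: $\Delta$ is a simplex and $d\geq3$.} Then $Y_\sigma=k^d/G$, where $G$ is a finite group of diagonal matrices acting freely outside the origin. Let $\alpha_1,\dots,\alpha_d$ be its characters on the coordinates. The faces of $\Lambda$ correspond to the quotients of the coordinate subspaces. In dimension $\geq2$, such a quotient is Gorenstein only if $G$ acts on the subspace with determinant one. By (\ref{diag})(ii), we have $\alpha_1\alpha_2=1=\alpha_1\alpha_2\alpha_3$. So $\alpha_3=1$, and $G$ is trivial.

{\em Case 2: $\Delta$ is a quadrilateral.} By (\ref{diag})(ii), $\sigma$ is the cone over a lattice quadrilateral $Q$ in height one. The facet of $\Lambda$ dual to a vertex $a\in Q$ defines the toric surface whose cone is the tangent cone of $Q$ at $a$. This surface is Gorenstein, too. Moreover, the edges of $Q$ are primitive, since the singularity is isolated. Together, these facts say that $a$ has lattice distance one from the line through its two neighbors.

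It follows that the diagonals of $Q$ bisect each other, and that the normalized area of $Q$ is twice the lattice length of either diagonal. So both diagonals have the same lattice length $n$. Writing them as $nv$ and $nv'$, we obtain
\[
n^2\,|\det(v,v')|=2n,
\]
whence $n=1$ or $n=2$.

If $n=1$, then $Q$ is a unit square, and $Y_\sigma$ is given by $xy=zw$. If $n=2$, then $v,v'$ is a lattice basis, and $Q$ is a lattice translate of the convex hull of $\pm v,\pm v'$. Then $Y_\sigma$ is the anticanonical cone over $\mathbb P^1\times\mathbb P^1$. Its Hilbert series $(1+6x+x^2)/(1-x)^3$ vanishes at $-3+2\sqrt2$, which is impossible if $\Lambda$ is cyclotomic. \qed

\section{Applications}\label{app}

\neu{rat}
{\bf Corollary:} {\em An isolated rational singularity of dimension at most three has a rational cotangent series if and only if it is a complete intersection.}

{\bf Proof:} The ring $A$ is Cohen-Macaulay, so a minimal reduction $J$ of $\m$ is generated by a regular sequence. By Lipman and Teissier \cite[Theorem 2.1]{LT}, in a $d$-dimensional rational singularity the integral closure of $J^d$ is contained in $J$. Hence $\m^3\subseteq J$, and Theorem (\ref{main})(b) applies to $B=A/J$. \qed

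This includes all isolated log terminal, and in particular all isolated toric, singularities of dimension $\leq3$. Here no grading on $A$ is needed.

\neu{codim}
{\bf Corollary:} {\em The same equivalence holds for isolated singularities with $\operatorname{embdim}A-\operatorname{depth}A\leq3$, and for isolated Gorenstein singularities of codimension four.}

{\bf Proof:} By Avramov, Kustin, and Miller \cite[\S6]{AKM}, the completion of such a ring is the target of a Golod homomorphism from a complete intersection. Apply Theorem (\ref{main})(a). \qed

This is the meaning of ``codimension $\leq3$'' in the abstract and the introduction: if $A$ is not Cohen-Macaulay, the codimension is measured by the depth. Examples are all isolated singularities in $k^3$, all reduced curves in $k^4$, and all normal surfaces in $k^5$.

\neu{cones}
{\bf Corollary:} {\em The same equivalence holds for the cone over a smooth projective variety whose homogeneous coordinate ring is Koszul.}

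This is Theorem (\ref{main})(c). It applies to every smooth projective variety after a sufficiently high Veronese embedding \cite{Ba}.

\neu{pal}
{\bf Remark:} The line with an embedded point, $k[x,y]/(xy,y^2)$, is defined by quadratic monomials. Hence it is Koszul \cite{Fr}. Its Hilbert series is $(1+t-t^2)/(1-t)$, so $1/\rho=(1+\sqrt5)/2$. By Theorem (\ref{main})(c), the series $T(s)$ of (\ref{int1}) is irrational even for this singularity, in contrast to what is reported in \cite[(1.2)]{AS}.

\end{document}
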